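\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathsf m}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\AMSE}{\mathrm{AMSE}}
\newcommand{\soft}{\mathrm{soft}}
\allowdisplaybreaks

\title{Averaging nonsmooth convex estimators in high dimensions:\\ joint law and optimal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint law of several convex regression estimators fitted to the same data, when the dimension is proportional to the sample size. The losses need not be differentiable, the penalties need not be separable or strongly convex, and the Gaussian design may have any covariance. The exact minimizers are coupled, with a polynomial error, to a Gaussian sequence model whose correlations are the unique solution of an explicit system. The system is assumed to be nondegenerate, and we prove that it is for $l_1$-regularized quantile regression with continuous errors. This gives the mean squared error of every model average, also for sub-Gaussian designs under a delocalization condition. We construct asymptotically optimal data-driven weights that need neither the design covariance nor moments of the errors. Finally, the classical equivalence of composite and model-averaged quantile estimation is shown to fail in both directions.
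\end{abstract}

\section{Introduction}

This paper concerns weighted averages of regularized regression estimators when the number $p$ of coefficients is proportional to the sample size $n$. The risk of such an average is a quadratic form in the weights. Its diagonal comes from the theory for one estimator \citep{BM12,TAH18}. The other entries depend on how estimators fitted to the same data are correlated.

\citet{ZCB20} studied this question for $l_1$-regularized quantile estimators and designs with i.i.d.\ Gaussian entries. Their Theorem~1 expresses the asymptotic mean squared error (AMSE) of an average of approximate message passing (AMP) iterates through Gaussian variables $Z_1,\dots,Z_K$. The correlations of these variables are not determined. They name other penalties, correlated designs, and data-driven weights and tuning parameters as open directions.

The strongest subsequent result known to us is due to \citet{KPDTB24}, who identify the correlations for exact minimizers and estimate the risk. They require losses with a Lipschitz derivative, which excludes quantile losses. They also require an isotropic Gaussian design, an i.i.d.\ signal and separable penalties, and they conjecture the extension to correlated designs, deterministic signals and nonseparable penalties. Earlier joint results include \citet{CM21} for the square loss, \citet{Lou22} for random features, and \citet{BK24} without a penalty. Risk estimates are available for smooth losses \citep{Bel20,Bel26} and, for nonsmooth losses, at a fixed number of iterations of an algorithm \citep{TB26}. For a single estimator, non-Gaussian designs are treated by \citet{HS23} through sup-norm bounds on the minimizer, and by \citet{ZLTL26} for smooth losses.

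We obtain four results. First, Theorem~\ref{thm:main} gives the joint law of the exact minimizers for general convex losses and penalties, any covariance and any signal. It is nonasymptotic, and it proves the conjecture above whenever the parameters of the single estimators stay bounded away from zero and infinity. For $l_1$-regularized quantile regression we prove that they do. Second, Theorem~\ref{thm:univ} extends the risk formula to sub-Gaussian designs. Third, Theorem~\ref{thm:weights} gives data-driven weights with an oracle inequality. Fourth, Theorem~\ref{thm:compare} compares composite and model-averaged estimation.

The main proof builds an approximate solution of all optimality conditions at once and then shows that approximate solutions are close to exact ones. The first step uses Gaussian conditioning \citep{Bol14,BM11,Lu21}, the correlation recursion of \citet{DM16}, and small added noise as in \citet{BMN20}. The contraction property of the correlations is due to \citet{BK24} and \citet{KPDTB24}. For quantile losses with the $l_1$ penalty its constant equals one, and we quantify the convergence in this critical case. The second step uses Gordon's inequality, as \citet{MM21} and \citet{CMW23} do for the Lasso. In place of strong convexity we show that a solution cannot be dilated, which makes quantitative a uniqueness argument in the spirit of \citet{BK23}.

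Organization of the paper. Section~\ref{sec:model} defines the estimators and Section~\ref{sec:se} the sequence model. Section~\ref{sec:results} states the results and Section~\ref{sec:disc} their limits. The assumptions and all proofs are in the Appendix.

\section{Model-averaged and composite estimation}\label{sec:model}

Let $Y=X\beta+\varepsilon$ with $X=A\Sigma^{1/2}\in\R^{n\times p}$, where $\Sigma$ is positive definite and $A$ has independent centered entries of variance $1/n$. The vectors $\beta$ and $\varepsilon$ are fixed. If they are random and independent of $A$, we condition on them. For $k=1,\dots,K$ let
\begin{equation}\label{eq:est}
\widehat\beta_k\in\arg\min_{\gamma\in\R^p}\Big\{\sum_{i=1}^n\rho_{ki}(Y_i-X_{i\cdot}\gamma)+R_k(\gamma)\Big\}.
\end{equation}
Each $\rho_{ki}:\R\to\R$ is convex, and $R_k:\R^p\to(-\infty,\infty]$ is proper, closed and convex. Usually $\rho_{ki}=\rho_k$. Taking $\rho_{ki}=0$ for some $i$ gives a fit on a subsample.

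For weights summing to one, the model-averaged estimator is $\widehat\beta_{\rm MA}=\sum_kw_k\widehat\beta_k$. For nonnegative weights, the composite estimator $\widehat\beta_{\rm C}$ is \eqref{eq:est} with the single loss $\sum_kw_k\rho_k$. The leading example has $R_k=\lambda_k\|\cdot\|_1$ and
\begin{equation}\label{eq:quantile}
\rho_k(x)=(x-u_{\tau_k})(\tau_k-I\{x\le u_{\tau_k}\}),
\end{equation}
where $u_\tau$ is the $\tau$-quantile of the error distribution.

On both $\R^n$ and $\R^p$ we write $\ip xy=x^\top y/n$ and $\|x\|^2=\ip xx$. Subgradients of functions of vectors refer to this inner product. Norms with a subscript are the usual ones. Put
\begin{gather*}
\widehat v_k=\Sigma^{1/2}(\widehat\beta_k-\beta),\qquad
\Risk(w)=\Big\|\sum_kw_k\widehat v_k\Big\|^2,\\
\ell_{ki}(x)=\rho_{ki}(\varepsilon_i+x),\qquad
M_k(u)=\frac1n\sum_i\ell_{ki}^*(u_i),\qquad
\Omega_k(v)=\frac1nR_k(\beta+\Sigma^{-1/2}v),
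\end{gather*}
where $*$ is the convex conjugate. Thus $\Risk(w)$ is the excess prediction risk of $\widehat\beta_{\rm MA}$, and \eqref{eq:est} is the problem $\min_v\max_u\cL_k(v,u)$ with
\[
\cL_k(v,u)=\Omega_k(v)-M_k(u)-\ip u{Av}.
\]
We call $(v,u)$ a \emph{$\sigma$-solution} of problem $k$ if there are $s\in\partial\Omega_k(v)$ and $z\in\partial M_k(u)$ with $\|A^\top u-s\|\le\sigma$ and $\|Av+z\|\le\sigma$. The $0$-solutions are the pairs $(\widehat v_k,\widehat u_k)$ formed by a minimizer and a dual solution. The entries of $\widehat u_k$ are subgradients of the losses at the residuals. For quantile regression they are returned by the linear program.

\section{State evolution}\label{sec:se}

Given $\kappa_k,\nu_k>0$, define
\[
V_k(h)=\arg\min_v\Big\{\Omega_k(v)+\frac{\nu_k}2\|v\|^2-\ip hv\Big\},\quad
U_k(g)=\arg\min_u\Big\{M_k(u)+\frac{\kappa_k}2\|u\|^2-\ip gu\Big\}.
\]
Given positive semidefinite $K\times K$ matrices $P$ and $Q$, let $(g_k)$ in $\R^n$ and $(h_k)$ in $\R^p$ be independent centered Gaussian families with $\E g_kg_l^\top=P_{kl}I_n$ and $\E h_kh_l^\top=Q_{kl}I_p$. Write $a_k^2=P_{kk}$ and $b_k^2=Q_{kk}$. The state evolution equations are
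\begin{equation}\label{eq:se}
\begin{aligned}
P_{kl}&=\E\ip{V_k(h_k)}{V_l(h_l)},&\qquad \kappa_kb_k^2&=\E\ip{h_k}{V_k(h_k)},\\
Q_{kl}&=\E\ip{U_k(g_k)}{U_l(g_l)},& \nu_ka_k^2&=\E\ip{g_k}{U_k(g_k)}.
\end{aligned}
\end{equation}
They hold \emph{up to $\eta$} if the two sides of each equation differ by at most $\eta$. The four equations with $l=k$ form the usual \emph{marginal system} for $(a_k,b_k,\kappa_k,\nu_k)$.

The assumptions involve one constant $\Lambda\ge1$. Assumption (A1) is a Gaussian design. Assumption (A2) is a weak curvature condition on the loss. For a fixed loss and i.i.d.\ errors it holds for some $\Lambda$ unless, almost surely, the loss is affine on each side of $\varepsilon_i$. Assumption (A3) asks that the marginal parameters lie in $[1/\Lambda,\Lambda]$.

\begin{proposition}\label{prop:corr}
Assume (A2) and that each marginal system has a solution satisfying (A3). These solutions extend to exactly one solution of \eqref{eq:se}. It is the limit of the iteration $P\mapsto Q\mapsto P$ in \eqref{eq:se}, started from $P=\mathrm{diag}(a_k^2)$.
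\end{proposition}

Assumptions (B1)--(B3) describe Lipschitz losses, penalties comparable to the $l_1$ norm, and a continuous error distribution function $F$ with no moment condition. They cover quantile, composite quantile and Huber losses with any fixed $\lambda>0$. Let $F_n$ be the empirical distribution function of the errors.

\begin{proposition}\label{prop:exist}
Assume (B1)--(B3). There are $c_0>0$ and $\Lambda'$, depending only on $\Lambda$ and $F$, with the following property. If $\sup|F_n-F|\le c_0$, then each marginal system has a solution, and (A2) and (A3) hold with $\Lambda'$ in place of $\Lambda$.
\end{proposition}

For i.i.d.\ errors the condition on $F_n$ fails with probability at most $2e^{-2c_0^2n}$.

\section{Theoretical contributions}\label{sec:results}

Positive constants $c,C$ depend only on $\Lambda$ and $K$, and also on $F$ when (B3) is assumed. They may change from line to line.

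\subsection{Joint law and asymptotic mean squared error}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let \eqref{eq:se} hold up to $\eta$. Let $0<t\le c$ and $\eta\le t^{16}$. Then $A$ and $(g_k,h_k)_{k\le K}$ can be defined on one probability space so that the following holds with probability at least $1-Ct^{-16}\exp(-cnt^{80})$. For every $k$ the minimum in \eqref{eq:est} is attained, and every $t^4$-solution $(v,u)$ of problem $k$ satisfies
\[
\|v-V_k(h_k)\|+\|u-U_k(g_k)\|+\|Av+g_k-\kappa_ku\|+\|A^\top u-h_k+\nu_kv\|\le Ct .
\]
\end{theorem}

The constants depend on $\Sigma$, $\beta$ and $R_k$ only through (A3). The theorem covers every minimizer, as well as numerical approximations and fits in which $u_{\tau_k}$ is estimated with error at most $t^4$.

\begin{corollary}\label{cor:risk}
Assume (A1)--(A3), let \eqref{eq:se} hold exactly, and let $K\le\exp(n^{1/6})$. With constants not depending on $K$ and with probability at least $1-C\exp(-cn^{1/5})$, all $w$ summing to one satisfy
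\[
|\Risk(w)-w^\top Pw|\le C\|w\|_1^2\,n^{-1/100}.
\]
If $\Sigma\succeq I/\Lambda$, the same bound holds for the difference between $p^{-1}\|\widehat\beta_{\rm MA}-\beta\|_2^2$ and $p^{-1}\E\|\Sigma^{-1/2}\sum_kw_kV_k(h_k)\|_2^2$.
\end{corollary}

Since the bound is uniform in $w$, the weights may depend on the data. So may the tuning parameters, if they are chosen from a grid of candidates.

The tolerance $\eta$ lets us pass to limiting systems. Suppose that the losses are fixed, the errors are i.i.d., and the expectations in \eqref{eq:se} are also taken over the errors and over random subsamples. By the law of large numbers, a solution satisfying (A3) solves the conditional system up to $\eta=o_P(1)$. Indeed $|U_{ki}(y)|\le C(|y|+|\psi_k(\varepsilon_i)|)$, where $\psi_k$ is the derivative of the Moreau envelope of $\rho_k$ with parameter one, and $\E\psi_k(\varepsilon_i)^2<\infty$ because $b_k<\infty$. Theorem~\ref{thm:main} then shows that $\ip{\widehat v_k}{\widehat v_l}-P_{kl}$ and $\ip{\widehat u_k}{\widehat u_l}-Q_{kl}$ tend to zero in probability. This is the description conjectured by \citet{KPDTB24}, under (A3) and without their smoothness condition.

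Now take the setting of \citet{ZCB20}: $\Sigma=I$, $R_k=\lambda_k\|\cdot\|_1$, $n/p\to\delta$, and i.i.d.\ errors with (B3). Let the empirical law of $\beta$ converge, with its second moment, to that of $B_0$. A subsequential limit of the solutions in Propositions~\ref{prop:corr} and~\ref{prop:exist} solves the limiting system. Hence $p^{-1}\|\widehat\beta_{\rm MA}-\beta\|_2^2$ converges in probability to
\begin{equation}\label{eq:amse}
\AMSE=\E\Big[\sum_kw_k\{\soft(B_0+\zeta_kZ_k;\theta_k)-B_0\}\Big]^2,\qquad
\mathrm{Cov}(Z_k,Z_l)=\frac{Q_{kl}}{b_kb_l}.
\end{equation}
Here $\soft$ is soft thresholding, $\zeta_k=b_k/\nu_k$, $\theta_k=\lambda_k/\nu_k$, and the $Z_k$ are jointly normal, centered and independent of $B_0$. This is their formula for the minimizers themselves, with the correlations identified.

\subsection{Non-Gaussian designs}

\begin{theorem}\label{thm:univ}
Let $n\to\infty$ with $K$ and $\Lambda$ fixed. Assume (A1$'$), (A2), (A3), and let \eqref{eq:se} hold up to $\eta\to0$. Suppose that all losses are $\Lambda$-Lipschitz and that $\|\E V_k(h_k)\|_\infty\le n^{1/9}$ for all $k$. Then, for any $1$-Lipschitz functions $\phi_n$ on $(\R^p,\|\cdot\|)^K$ and any choice of minimizers,
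\[
\phi_n(\widehat v_1,\dots,\widehat v_K)-\E\phi_n(V_1(h_1),\dots,V_K(h_K))\to0\quad\text{in probability}.
\]
In particular $\Risk(w)-w^\top Pw\to0$ uniformly over bounded $w$.
\end{theorem}

The delocalization condition concerns only the mean of the sequence model. Under (B2), $\nu_k\E V_k(h_k)=-\Sigma^{-1/2}s$ for some $s$ with $\|s\|_\infty\le\Lambda$. So the condition holds whenever $\Sigma^{-1/2}$ has bounded absolute row sums. In particular, \eqref{eq:amse} holds for all designs satisfying (A1$'$).

\subsection{Estimating optimal weights}

Known risk estimates divide by the trace of the Jacobian of the score in $Y$. For an $l_1$-regularized quantile fit this trace vanishes almost everywhere. We use one refit with perturbed responses instead, an idea that goes back to \citet{Ye98}.

Let $\xi$ be a vector of independent random signs and $\sigma=n^{-1/125}$. Let $(\widehat\beta_k^\circ,\widehat u_k^\circ)$ be the fit to $Y+\sigma\xi$, and set
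\[
\widehat\nu_k=\frac{\ip\xi{\widehat u_k^\circ-\widehat u_k}}\sigma,\qquad
\widehat\kappa_k=\frac{\ip\xi{X\widehat\beta_k^\circ-X\widehat\beta_k}}{\sigma\widehat\nu_k},\qquad
\widehat y_k=X\widehat\beta_k-\widehat\kappa_k\widehat u_k .
\]
The weights are obtained by least squares from the criterion
\[
\widehat C(w)=\Big\|\widehat y_1+\frac{\widehat u_1}{\widehat\nu_1}-\sum_kw_k\widehat y_k\Big\|^2-\frac{\|\widehat u_1\|^2}{\widehat\nu_1^2}.
\]

\begin{theorem}\label{thm:weights}
Assume (A1), (B1)--(B3), i.i.d.\ errors with distribution function $F$, and $K\le\exp(n^{1/6})$. Let $\mathcal W$ be a nonempty closed set of weights with $\sum_kw_k=1$ and $\|w\|_1\le\Lambda$. With constants not depending on $K$ and with probability at least $1-C\exp(-cn^{1/5})$,
\[
\sup_{w\in\mathcal W}\big|\widehat C(w)+\|\widehat v_1\|^2-\Risk(w)\big|\le Cn^{-1/500}.
\]
Hence a minimizer $\widehat w$ of $\widehat C$ over $\mathcal W$ satisfies $\Risk(\widehat w)\le\min_{\mathcal W}\Risk+Cn^{-1/500}$. On the same event, every $P_{kl}$ is within $Cn^{-1/500}$ of
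\begin{equation}\label{eq:Phat}
\frac{\ip{X^\top\widehat u_k}{\Sigma^{-1}X^\top\widehat u_l}+(\widehat\kappa_k\widehat\nu_k+\widehat\kappa_l\widehat\nu_l-p/n)\ip{\widehat u_k}{\widehat u_l}}{\widehat\nu_k\widehat\nu_l}.
\end{equation}
\end{theorem}

The criterion $\widehat C$ does not use $\Sigma$, and the theorem allows Cauchy errors. For $\Sigma=I$, formula \eqref{eq:Phat} has the form of the Stein-type estimator in Theorem~2 of \citet{ZCB20}, with one necessary change. They estimate $Q_{kl}/(\nu_k\nu_l)$ by the sample covariance of the entries of two debiased estimates. These estimates are close to $\beta+h_k/\nu_k$ and $\beta+h_l/\nu_l$, so their sample covariance also contains $\mathrm{Var}(B_0)$.

\subsection{The case of very sparse signals: composite versus model-averaged estimation}

Consider the setting of \eqref{eq:amse} with the losses \eqref{eq:quantile}. Let the errors have a bounded continuous density $f$ with all $f(u_{\tau_k})>0$. Put
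\[
\mathcal V(w)=\frac{\sum_{k,l}w_kw_l\{\min(\tau_k,\tau_l)-\tau_k\tau_l\}}{\{\sum_kw_kf(u_{\tau_k})\}^2},\qquad
\mathcal V_k=\frac{\tau_k(1-\tau_k)}{f(u_{\tau_k})^2}.
\]
In fixed dimension the two optimally weighted estimators have the same asymptotic variance \citep[Theorem~5.2]{Koe05}. This persists under perfect variable selection \citep{BCZ19}.

Let $B_0=\pm\omega^{-1/2}$ with probability $\omega/2$ each, and $B_0=0$ otherwise. As in Algorithm~2 of \citet{ZCB20}, tune each of $\widehat\beta_1,\dots,\widehat\beta_K$ and $\widehat\beta_{\rm C}$ for its own AMSE. It suffices that the minimum over $\lambda$ is reached within a factor $1+o(1)$ as $\omega\to0$.

\begin{theorem}\label{thm:compare}
As $\omega\to0$, uniformly over bounded sets of admissible weights,
\[
\frac{\AMSE(\widehat\beta_{\rm C})}{2\omega\log(1/\omega)}\to\mathcal V(w),\qquad
\frac{\AMSE(\widehat\beta_{\rm MA})}{2\omega\log(1/\omega)}\to\Big(\sum_kw_k\mathcal V_k^{1/2}\Big)^2 .
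\]
\end{theorem}

With nonnegative weights, averaging therefore gains nothing at first order over the best single quantile, while the composite estimator attains $\min_w\mathcal V(w)$. For standard normal errors and the three quartiles, $\min_k\mathcal V_k\approx1.57$, and equal weights give $\mathcal V(w)\approx1.17$. With signed weights the order is reversed. If the $\mathcal V_k$ are not all equal, the second limit can be made zero, and the average beats every composite estimator with these losses by an unbounded factor.

\section{Discussion}\label{sec:disc}

The joint law of convex regression estimators requires neither smoothness nor strong convexity. Several questions remain. The exponents in Theorems~\ref{thm:main} and~\ref{thm:weights} come from the proofs. We expect fluctuations of the risk of order $n^{-1/2}$ in regular cases and do not prove this. Outside (B1)--(B3), condition (A3) has to be checked, and it excludes exact recovery and unbounded risk. Theorem~\ref{thm:univ} has no rate, and Theorem~\ref{thm:weights} is proved for Gaussian designs only.

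\section*{Appendix}
\appendix

\section{Assumptions}

\begin{enumerate}[leftmargin=3.2em]
\item[(A1)] Design: the entries of $A$ are i.i.d.\ $N(0,1/n)$, and $1/\Lambda\le p/n\le\Lambda$.
\item[(A1$'$)] Design: the entries of $\sqrt nA$ are independent with mean $0$, variance $1$ and sub-Gaussian norm at most $\Lambda$, and $1/\Lambda\le p/n\le\Lambda$.
\item[(A2)] Loss: for each $k$, at least $n/\Lambda$ indices $i$ are \emph{regular}. This means that there is an interval $[x_0,x_1]\subset\{x:1/\Lambda\le|x|\le\Lambda\}$, possibly a point, such that $\max\partial\ell_{ki}(x_1)-\min\partial\ell_{ki}(x_0)\ge1/\Lambda$ and $\ell_{ki}$ is $\Lambda$-Lipschitz on $[x_0-1,x_1+1]$.
\item[(A3)] Nondegeneracy: $a_k,b_k,\kappa_k,\nu_k\in[1/\Lambda,\Lambda]$ for each $k$.
\item[(B1)] The eigenvalues of $\Sigma$ and the ratio $p/n$ lie in $[1/\Lambda,\Lambda]$, and $\|\beta\|\le\Lambda$.
\item[(B2)] Penalty: $\|\gamma\|_1/\Lambda\le R_k(\gamma)\le\Lambda\|\gamma\|_1$ for all $\gamma$.
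\item[(B3)] Loss and errors: $F$ is a continuous distribution function, and $\rho_{ki}=\rho_k$ is $\Lambda$-Lipschitz. Its right derivative satisfies $\rho_k'(\Lambda)\ge1/\Lambda$, $\rho_k'(-\Lambda)\le-1/\Lambda$ and $\int(\rho_k')^2dF\ge1/\Lambda$.
\end{enumerate}

\section{Lemmas and proofs}

\subsection{Auxiliary definitions and lemmas}

We drop $k$ when only one estimator is involved. For vectors, $O(\cdot)$ refers to $\|\cdot\|$. We write $\|x\|_{L^2}^2=\E\|x\|^2$ and $B=4\Lambda$.

We use Gaussian concentration in the following form. Let $x,x'$ be $C$-Lipschitz functions, in Euclidean norms, of a standard Gaussian vector, with $L^2$ norms at most $C$. For $\sigma\le1$, the quantities $\|x\|$ and $\ip x{x'}$ are within $\sigma$ of $\|x\|_{L^2}$ and $\E\ip x{x'}$, except with probability $Ce^{-cn\sigma^2}$. Under (A1) or (A1$'$), $\|A\|_{\rm op}\le C$ except with probability $Ce^{-cn}$.

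The map $V$ is $1/\nu$-Lipschitz, with a symmetric Jacobian $0\preceq\nabla V\preceq I/\nu$ almost everywhere. Moreover,
\[
s(h):=h-\nu V(h)\in\partial\Omega(V(h)),\qquad z(g):=g-\kappa U(g)\in\partial M(U(g)).
\]
The maps $U$ and $z$ act coordinatewise. The functions $\kappa U_i$ and $z_i$ are nondecreasing and sum to the identity, and $(z_i,U_i)$ parametrizes the graph of $\partial\ell_i$. By Stein's lemma,
\begin{equation}\label{eq:stein}
\frac1n\E\|\nabla V\|_F^2\le\frac{\E\,\mathrm{tr}\nabla V}{n\nu}=\frac{\E\ip hV}{\nu b^2},\qquad
\frac1n\sum_i\E U_i'^2\le\frac{\sum_i\E U_i'}{n\kappa}=\frac{\E\ip gU}{\kappa a^2}.
\end{equation}

\begin{lemma}[\citealp{Gor85}; \citealp{TOH15}]\label{lem:gordon}
Let $A$ have i.i.d.\ $N(0,1/n)$ entries, and let $Z\in\R^n$ and $Z'\in\R^p$ be independent standard Gaussian vectors. Let $\Psi_1,\Psi_2$ be real functions, bounded below, on bounded sets $S\subset\R^p$ and $T\subset\R^n$. With $\Psi=\Psi_1(v)-\Psi_2(u)$, for every $x$,
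\[
\Pr\Big(\inf_S\sup_T\{\Psi-\ip u{Av}\}<x\Big)\le2\Pr\Big(\inf_S\sup_T\{\Psi-\|u\|\ip{Z'}v+\|v\|\ip Zu\}\le x\Big).
\]
\end{lemma}

The cited result covers finite sets. For the general case, partition $S$ and $T$ into finitely many small cells, keep a near-minimizer of $\Psi_1$ or $\Psi_2$ in each cell, and let the mesh tend to zero.

\begin{lemma}\label{lem:regular}
Assume (A2) and (A3), and let $g\sim N(0,a^2I)$. For $|r|\le c$,
\[
\|U(g+rz(g))-U(g)\|_{L^2}\ge c|r|,\qquad \|U(g+r\kappa U(g))-(1+r)U(g)\|_{L^2}\ge c|r|.
\]
Also, $c\le\kappa\E U_i'(g_i)\le1-c$ for regular $i$.
\end{lemma}

\begin{proof}
Let $\phi$ be nondecreasing and $C$-Lipschitz, and let it increase by at least $c$ on $J=[y_0,y_1]\subset[-C,C]$. Then $\int_J|\phi(y\pm\tau)-\phi(y)|\,dy\ge\tau\{\phi(y_1)-\phi(y_0)-C\tau\}$. By Cauchy--Schwarz, for small $\tau\ge0$,
\begin{equation}\label{eq:shift}
\E\big[\{\phi(g_i\pm\tau)-\phi(g_i)\}^2I\{g_i\in J\}\big]\ge c\tau^2 .
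\end{equation}
For regular $i$, the part of the graph of $\partial\ell_i$ above $[x_0,x_1]$ corresponds to an interval $J_i\subset[-C,C]$. On $J_i$ the function $z_i$ has constant sign, $|z_i|\ge1/\Lambda$, and $U_i$ increases by at least $1/\Lambda$. Monotonicity and \eqref{eq:shift} with $\phi=U_i$ and $\tau=|r|/\Lambda$ give the first bound.

Either $U_i\ge1/(2\Lambda)$ at the right end of $J_i$, or $U_i\le-1/(2\Lambda)$ at its left end. So there is an adjacent interval $J_i'\subset[-C,C]$ on which $U_i$ has constant sign, $|U_i|\ge1/(2\Lambda)$, and $z_i$ increases by $1/2$. The vector in the second bound equals $\{z(g)-z(g+r\kappa U(g))\}/\kappa$, so \eqref{eq:shift} applies with $\phi=z_i$. The last claim follows by integrating $U_i'$ over $J_i$ and $z_i'=1-\kappa U_i'$ over $J_i'$.
\end{proof}

Let $\bar V_k=V_k/\|V_k(h_k)\|_{L^2}$ and $\bar U_k=U_k/\|U_k(g_k)\|_{L^2}$. Define $\Gamma^V_{kl}(x)=\E\ip{\bar V_k(h)}{\bar V_l(h')}$, where $h,h'$ are isotropic Gaussian vectors with variances $b_k^2,b_l^2$ and correlation $x$. Define $\Gamma^U_{kl}$ likewise with variances $a_k^2,a_l^2$. Put $\Phi_{kl}=\Gamma^V_{kl}\circ\Gamma^U_{kl}$. All three maps send $[-1,1]$ into itself.

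\begin{lemma}\label{lem:contract}
Assume (A2) and (A3), and let the marginal systems hold up to $\eta\le c$. Then $\Gamma^U_{kl}$ and $\Gamma^V_{kl}$ are $C$-Lipschitz, and
\begin{equation}\label{eq:contract}
|\Phi_{kl}(x)-\Phi_{kl}(y)|\le|x-y|-c|x-y|^2+C\eta .
\end{equation}
Let $\eta\le\epsilon^2\le1$. If $x^*,x_1,x_2,\ldots\in[-1,1]$ satisfy $|\Phi_{kl}(x^*)-x^*|\le C\epsilon^2$ and $|x_{r+1}-\Phi_{kl}(x_r)|\le C\epsilon^2$, then $|x_r-x^*|\le C'(1/r+\epsilon)$.
\end{lemma}

\begin{proof}
The Hermite expansion gives $\Gamma_{kl}(x)=\sum_jc_j^{kl}x^j$ for either map, with $c_j^{kk}\ge0$ and $(c_j^{kl})^2\le c_j^{kk}c_j^{ll}$. Hence $\Gamma_{kl}'(x)^2\le\Gamma_{kk}'(|x|)\Gamma_{ll}'(|x|)$, and $\Gamma'_{kk}$ is increasing and convex on $[0,1]$.

Let $\varrho_k=\kappa_kb_k^2/(\nu_ka_k^2)$. We have $(\Gamma^V_{kk})'(1)=b_k^2\E\|\nabla\bar V_k\|_F^2/n$, and similarly for $U$. So \eqref{eq:stein} gives
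\[
(\Gamma^V_{kk})'(1)\le(1+C\eta)\varrho_k,\qquad(\Gamma^U_{kk})'(1)\le(1+C\eta)/\varrho_k .
\]
Next, $(\Gamma^U_{kk})'(0)=a_k^2n^{-1}\sum_i(\E\bar U_{ki}')^2$. Put $m_i=\kappa_k\E U'_{ki}\in[0,1]$. Lemma~\ref{lem:regular} gives $\sum_im_i^2\le\sum_im_i-cn$, so $(\Gamma^U_{kk})'(0)\le(1+C\eta-c)/\varrho_k$.

By convexity and the chain rule, $|\Phi_{kl}'(x)|\le1+C\eta-c(1-|x|)$. The integral of $1-|x|$ over a subinterval of $[-1,1]$ of length $d$ is at least $d^2/4$. This proves \eqref{eq:contract}.

The distances $d_r=|x_r-x^*|$ satisfy $d_{r+1}\le d_r-cd_r^2+C\epsilon^2$. While $d_r$ exceeds a large multiple of $\epsilon$, its reciprocal increases by at least $c/2$ per step. Afterwards $d_r$ remains $O(\epsilon)$.
\end{proof}

\begin{lemma}[Coupling]\label{lem:couple}
Assume (A1)--(A3), and let \eqref{eq:se} hold up to $\eta\le\epsilon^2\le c$. There is a coupling of $A$ with $(g_k,h_k)_k$ such that, except with probability $C\epsilon^{-2}\exp(-cn\epsilon^{10})$, for all $k$,
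\[
\|AV_k(h_k)+z_k(g_k)\|+\|A^\top U_k(g_k)-s_k(h_k)\|\le C\sqrt\epsilon .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the recursion.} Let $T=\lceil1/\epsilon\rceil+1$ and $m=KT$. We may assume $m\le\min(n,p)$, since otherwise the probability bound is void. Order the indices $j=(r,k)$, $r\le T$, $k\le K$, lexicographically, and let $j^-=(r-1,k)$. Take independent vectors $Z_j,\chi_j'\sim N(0,I_n)$, $Z_j'\sim N(0,I_p)$ and $\chi_j\sim N(0,(n/p)I_p)$. With $\vartheta=(1-\epsilon^2)^{1/2}$, set $v_{(1,k)}=a_k\chi_{(1,k)}$ and
\begin{align*}
v_j&=a_k\{\vartheta\bar V_k(h_{j^-})+\epsilon\chi_j\}\quad(r>1),&g_j&=\sum_{i\le j}S_{ij}Z_i,\\
u_j&=b_k\{\vartheta\bar U_k(g_j)+\epsilon\chi_j'\},&h_j&=\sum_{i\le j}S'_{ij}Z'_i .
\end{align*}
Here $S$ and $S'$ are the upper triangular Cholesky factors of the deterministic matrices $(\E\ip{v_i}{v_j})$ and $(\E\ip{u_i}{u_j})$. Column $j$ of each factor involves only indices up to $j$, so the recursion is well defined. The two matrices have diagonal entries $a_k^2$ and $b_k^2$. Because of the added noise, their eigenvalues are at least $c\epsilon^2$.

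For $i=(r,k)$ and $j=(r',l)$, let $x_{ij}=\E\ip{v_i}{v_j}/(a_ka_l)$. If $i\ne j$ and $r,r'>1$, then
\[
x_{ij}=\vartheta^2\Gamma^V_{kl}\big(\vartheta^2\Gamma^U_{kl}(x_{i^-j^-})\big)=\Phi_{kl}(x_{i^-j^-})+O(\epsilon^2).
\]
The number $P_{kl}/(a_ka_l)$ is a fixed point of $\Phi_{kl}$ up to $C\eta$, also when $k=l$. By Lemma~\ref{lem:contract}, for $r,r'\in\{T-1,T\}$,
\[
\E\ip{v_i}{v_j}=P_{kl}+O(\epsilon),\qquad\E\ip{u_i}{u_j}=Q_{kl}+O(\epsilon).
\]
Write the last $K$ columns of $S$ as $O\widetilde P^{1/2}$, where $O$ has orthonormal columns. Define $(g_1,\dots,g_K)$ as the matrix $(Z_j)_j$ multiplied by $OP^{1/2}$. This family has covariance $P$. Since $\|\widetilde P^{1/2}-P^{1/2}\|_{\rm op}^2\le\|\widetilde P-P\|_{\rm op}$, we get $\|g_{(r,k)}-g_k\|_{L^2}\le C\sqrt\epsilon$ for $r=T-1,T$. Define $(h_k)$ in the same way from $S'$ and $Q$.

\emph{Step 2: the matrix.} Let $(e_j)$ and $(e_j')$ be the Gram--Schmidt orthonormalizations of $(v_j)$ and $(u_j)$ for $\ip\cdot\cdot$. Let $\Pi_j$ and $\Pi_j'$ project onto the orthogonal complements of their first $j$ members. With an independent Gaussian design $A'$, put
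\[
A=\frac1n\sum_{j=1}^m\big(-\Pi'_{j-1}Z_je_j^\top+e_j'Z_j'^\top\Pi_j\big)+\Pi_m'A'\Pi_m .
\]
Reveal all $\chi_j,\chi_j'$ and then $Z_1,Z_1',Z_2,Z_2',\dots$ in this order. Then $e_j$ is known before $Z_j$, and $e_j'$ before $Z_j'$. Conditionally on the respective past,
\[
\tfrac1ne_j'Z_j'^\top\Pi_j+\Pi_j'A'\Pi_j\overset d=\Pi_{j-1}'A'\Pi_j,\qquad
-\tfrac1n\Pi_{j-1}'Z_je_j^\top+\Pi'_{j-1}A'\Pi_j\overset d=\Pi'_{j-1}A'\Pi_{j-1}.
\]
Backward induction on $j$ gives $A\overset d=A'$.

Let $N_{ij}=\ip{e_i'}{Z_j}$ for $i<j$ and $N_{ij}=-\ip{Z_i'}{e_j}$ for $i\ge j$. Each $N_{ij}$ is $N(0,1/n)$, and
\begin{equation}\label{eq:Ae}
Ae_j=-Z_j+\sum_ie_i'\{\ip{Z_i'}{e_j}+N_{ij}\},\qquad
A^\top e_i'=Z_i'+\sum_je_j\{-\ip{Z_j}{e_i'}+N_{ij}\}.
\end{equation}

\emph{Step 3: the errors.} Except with probability $Cm^2\exp(-cn\epsilon^{10})$, we have $\|A\|_{\rm op}\le C$ and $|N_{ij}|\le\epsilon^5$, and all inner products among the vectors of Step 1 are within $\epsilon^5$ of their means.

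Let $\bar e_j$ be the columns of $(v_j)_jS^{-1}$. Their Gram matrix is within $Cm\epsilon^5/\epsilon^2\le C\epsilon^2$ of the identity in operator norm. So $\bar e_j$ has norm $1+O(\epsilon^2)$, and its projection on its predecessors has norm $O(\epsilon^2)$. Since $(e_j)$ is also the orthonormalization of $(\bar e_j)$, we get $e_j=\bar e_j+O(\epsilon^2)$. Therefore
\[
v_j=\sum_iS_{ij}e_i+O(\sqrt m\epsilon^2),\qquad\text{and likewise}\qquad u_j=\sum_iS'_{ij}e'_i+O(\sqrt m\epsilon^2).
\]
Inserting this in \eqref{eq:Ae} gives
\[
Av_j=-g_j+\sum_ie_i'\,\E\ip{Z_i'}{v_j}+O(\epsilon),\qquad
A^\top u_j=h_j-\sum_ie_i\,\E\ip{Z_i}{u_j}+O(\epsilon).
\]
Regressing $Z_i'$ on $h_{j^-}$ gives $\E\ip{Z_i'}{v_j}=S'_{ij^-}\E\ip{h_{j^-}}{v_j}/b_k^2=S'_{ij^-}\{\kappa_k+O(\epsilon^2)\}$. Similarly $\E\ip{Z_i}{u_j}=S_{ij}\{\nu_k+O(\epsilon^2)\}$. Thus, for $j=(T,k)$,
\[
Av_j=-g_j+\kappa_ku_{j^-}+O(\epsilon),\qquad A^\top u_j=h_j-\nu_kv_j+O(\epsilon).
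\]
By Step 1, $g_j$, $h_j$ and $v_j$ are within $C\sqrt\epsilon$ of $g_k$, $h_k$ and $V_k(h_k)$. Both $u_j$ and $u_{j^-}$ are within $C\sqrt\epsilon$ of $U_k(g_k)$. The lemma follows.
\end{proof}

For the next two lemmas, assume (A2) and (A3), and let the marginal system hold up to $\eta\le\sigma\le c$. Write $v_*=V(h)$, $u_*=U(g)$, $s_*=s(h)$ and $z_*=z(g)$. On bounded sets, $s(h)$ and $z(g)$ are bounded, so $\Omega(V(h))$ and $M(U(g))$ are $C$-Lipschitz there. By concentration about a median, there is a number $\mm$, not depending on $\sigma$, with the following property. Except with probability $Ce^{-cn\sigma^2}$, we have $\|g\|,\|h\|\le C$ and, up to errors $O(\sigma)$,
\begin{equation}\label{eq:event}
\begin{gathered}
\|v_*\|=a,\qquad\|u_*\|=b,\qquad\ip h{v_*}=\kappa b^2,\qquad\ip g{u_*}=\nu a^2,\\
\Omega(v_*)-M(u_*)-\kappa b^2+\nu a^2=\mm .
\end{gathered}
\end{equation}
Put $\mathcal A(v,u)=-\|u\|\ip hv/b+\|v\|\ip gu/a$.

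\begin{lemma}\label{lem:growth}
On the event \eqref{eq:event} the following hold.

(i) Let $\|v\|=(1+r)a\le B$, and let $y\in\R^n$ have $\|y\|\le C$. There is $u$ with $\|u\|\le B$ such that
\begin{multline*}
\Omega(v_*)+\ip{s_*}{v-v_*}-M(u)+\ip yu+\mathcal A(v,u)\\
\ge\mm+\ip y{u_*}+c\|U(g+rz_*+y)-u_*\|^2-C\sigma .
\end{multline*}

(ii) If $\|u\|=(1+r)b$ and $|r|\le1/2$, then
\[
\Omega(v_*)-M(u)+\mathcal A(v_*,u)\le\mm-c\|U(g+r\kappa u_*)-(1+r)u_*\|^2+C\sigma .
\]
\end{lemma}

\begin{proof}
Let $q=1+r$. For (i), put $d=U(g+rz_*+y)-u_*$ and $u=u_*+\theta d$ with a small constant $\theta>0$. Since $qz_*+y-\kappa d\in\partial M(u_*+d)$, convexity gives
\[
M(u)\le M(u_*)+\theta\ip{qz_*+y-\kappa d}d .
\]
Write $v=q\tilde v$ with $\|\tilde v\|=a$, and let $D=\|u\|-\|u_*\|$. Using \eqref{eq:event} and $g-z_*=\kappa u_*$, the left side of (i) is at least
\[
\mm+\ip y{u_*}+\theta\kappa\|d\|^2+q\kappa\{\theta\ip{u_*}d-bD\}
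+q\Big\{\frac\nu2\|\tilde v-v_*\|^2-\frac Db\ip h{\tilde v-v_*}\Big\}-C\sigma .
\]
Expanding $\|u\|^2$ gives $bD\le\theta\ip{u_*}d+\theta^2\|d\|^2/2+C\sigma$. Also $|D|\le\theta\|d\|$. So each of the two braces is at least $-C\theta^2\|d\|^2-C\sigma$, and (i) follows for small $\theta$.

For (ii), let $\Delta(u)=M(u)-M(u_*)-\ip{z_*}{u-u_*}\ge0$. By \eqref{eq:event}, the left side equals
\[
\mm-\Delta(u)-\frac\kappa{2q}\|u-qu_*\|^2+O(\sigma).
\]
The function $\Delta(u)+\kappa\|u-qu_*\|^2/2$ is minimized at $U(g+r\kappa u_*)$. Its minimum is therefore at least $\kappa\|U(g+r\kappa u_*)-qu_*\|^2/2$.
\end{proof}

Define $\overline\cL(v)=\sup_{\|u\|\le B}\cL(v,u)$ and $\underline\cL(u)=\inf_{\|v\|\le B}\cL(v,u)$.

\begin{lemma}[Stability]\label{lem:stable}
Let $A$ satisfy (A1) and be coupled with $(g,h)$ in any way. Except with probability $Ce^{-cn\sigma^2}$, the following hold whenever $(v_*,u_*)$ is a $\sigma$-solution.

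(i) $\overline\cL(v_*)\le\mm+C\sigma$, and $\overline\cL(v)\ge\mm-C\sigma$ for $\|v\|\le B$.

(ii) If $\overline\cL(v)\le\mm+\sigma$, then $\|v-v_*\|\le C\sigma^{1/4}$.

(iii) A $0$-solution exists, and every $\sigma$-solution is within $C\sigma^{1/4}$ of $(v_*,u_*)$.
\end{lemma}

\begin{proof}
A $\sigma$-solution $(v,u)$ satisfies, for all $v'$ and $u'$,
\begin{equation}\label{eq:saddle}
\cL(v,u')-\sigma\|u'-u\|\le\cL(v,u)\le\cL(v',u)+\sigma\|v'-v\|.
\end{equation}
By \eqref{eq:event}, $\cL(v_*,u_*)=\mm+O(\sigma)$. This gives (i), and also $\underline\cL(u_*)\ge\mm-C\sigma$.

Fix a large constant $C_0$, and let $r=C_1\sqrt\sigma$ with $C_1$ much larger. Apply Lemma~\ref{lem:gordon} to each sphere $\|v\|=(1\pm r)a$. Apply it also to $-\cL$, with the roles of $u$ and $v$ exchanged, on each sphere $\|u\|=(1\pm r)b$. Lemma~\ref{lem:growth} with $y=0$ bounds the auxiliary problems, because $\Omega(v)\ge\Omega(v_*)+\ip{s_*}{v-v_*}$. The norms on its right-hand sides are at least $cr-\sigma$, by Lemma~\ref{lem:regular} and concentration. Hence, except with probability $Ce^{-cn\sigma^2}$,
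\[
\overline\cL>\mm+C_0\sigma\ \text{ on the spheres }\|v\|=(1\pm r)a,\qquad
\underline\cL<\mm-C_0\sigma\ \text{ on the spheres }\|u\|=(1\pm r)b .
\]

The set $\mathcal S=\{\overline\cL\le\mm+C_0\sigma\}$ is convex, contains $v_*$, and misses both spheres. So it lies between them. For $v\in\mathcal S$, the midpoint of $v$ and $v_*$ is in $\mathcal S$, and
\[
\|v-v_*\|^2=2\|v\|^2+2\|v_*\|^2-4\Big\|\frac{v+v_*}2\Big\|^2\le16a^2r .
\]
This proves (ii). In the same way, $\mathcal S'=\{\underline\cL\ge\mm-C_0\sigma\}$ lies within $C\sigma^{1/4}$ of $u_*$.

By the minimax theorem, $\cL$ has a saddle point on the product of the two balls of radius $B$. It belongs to $\mathcal S\times\mathcal S'$, so it is interior. By convexity it is a global saddle point, that is, a $0$-solution.

Now let $(v,u)$ be any $\sigma$-solution, and put $D=\|v-v_*\|+\|u-u_*\|$ and $\theta=\min(1,1/D)$. By \eqref{eq:saddle}, $|\cL(v,u)-\cL(v_*,u_*)|\le\sigma D$. Thus $\overline\cL(v)\le\mm+C\sigma+2\sigma D$ and $\underline\cL(u)\ge\mm-C\sigma-2\sigma D$. By convexity, $(1-\theta)(v_*,u_*)+\theta(v,u)\in\mathcal S\times\mathcal S'$. Hence $\theta D\le C\sigma^{1/4}<1$, which forces $\theta=1$ and proves (iii).
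\end{proof}

Call $v\in\R^p$ \emph{flat} if $\|v\|\le B$ and $\|v\|_\infty\le n^{1/8}$. The next lemma is a Lindeberg argument of the kind used by \citet{KM11} and \citet{HS23}, with an exponential probability bound.

\begin{lemma}\label{lem:lindeberg}
Let $A$ satisfy (A1$'$), and let $G$ be an independent design satisfying (A1). Let $\Psi$ be a real function, bounded below, on a nonempty set $S$ of $K$-tuples of flat vectors. For $\Lambda$-Lipschitz functions $\ell_{ki}$, put
\[
W(A)=\inf_S\Big\{\Psi(v_1,\dots,v_K)+\frac1n\sum_{k,i}\ell_{ki}(-A_{i\cdot}v_k)\Big\}.
\]
For $\sigma>0$ and $n\ge n_0(\sigma)$, $\Pr(|W(A)-W(G)|>\sigma)\le e^{-c(\sigma)n}$, uniformly in $S$, $\Psi$ and $\ell_{ki}$.
\end{lemma}

\begin{proof}
We make three changes, each of which alters $W$ by at most $C\sigma$ when the operator norm of the design is at most $C$. First, partition $S$ into $e^{C(\sigma)n}$ cells of diameter $\sigma$, and keep a $\sigma$-minimizer of $\Psi$ in each. Second, mollify the $\ell_{ki}$ at scale $\sigma$. Third, replace the minimum by
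\[
\widetilde W=-\frac1{\vartheta n}\log\sum\exp(-\vartheta n\{\cdots\})
\]
with a large constant $\vartheta=\vartheta(\sigma)$.

The third derivative of $\widetilde W$ in one entry of $A$ is at most $C(\sigma)n^{3/8}/n$. Exchanging entries one at a time gives
\[
|\E\widetilde W(A)-\E\widetilde W(G)|\le C(\sigma)\,np\cdot n^{-5/8}\cdot n^{-3/2}\to0 .
\]
Let $D_i$ be the change in $n\widetilde W$ when row $i$ is replaced by zero. Jensen's inequality bounds $e^{\vartheta|D_i|}$ by the average of $\exp(\vartheta\Lambda\sum_k|A_{i\cdot}v_k|)$ under a Gibbs measure that does not depend on row $i$. The expectation of this average over row $i$ is at most $C(\sigma)$. So the martingale differences of $n\widetilde W$ along the rows have bounded conditional exponential moments. Bernstein's inequality for martingales gives exponential concentration of $\widetilde W(A)$ and of $\widetilde W(G)$. Rescaling $\sigma$ ends the proof.
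\end{proof}

\subsection{Proofs}

\subsubsection{Proof of Proposition~\ref{prop:corr}}

The off-diagonal equations say that $P_{kl}/(a_ka_l)$ is a fixed point of $\Phi_{kl}$, and they then determine $Q_{kl}$. A continuous map of $[-1,1]$ into itself has a fixed point. By \eqref{eq:contract} with $\eta=0$, it is unique and attracts every orbit. The iterates of $P$ and $Q$ are Gram matrices with the prescribed diagonals, so their limits are positive semidefinite.\qed

\subsubsection{Proof of Proposition~\ref{prop:exist}}

The loss has a minimizer $x_*\in[-\Lambda,\Lambda]$. Since $F$ is continuous, for small $c_0$ at least half of the errors satisfy $c\le|\varepsilon_i-x_*|\le C$. These indices are regular: take the shifted interval $[x_*,\Lambda]-\varepsilon_i$ if $\varepsilon_i<x_*$, and $[-\Lambda,x_*]-\varepsilon_i$ otherwise. This gives (A2).

Fix a small $\mu>0$. Given $(a,\kappa)$, set successively
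\[
b=\|U(g)\|_{L^2},\qquad\nu'=\E\ip gU/a^2,\qquad\nu=\nu'+\mu,\qquad\kappa'=\E\ip hV/b^2 .
\]
Map $(a,\kappa)$ to $((\mu^2+\E\|V\|^2)^{1/2},\kappa'+\mu)$. We have $0<b\le\Lambda$, $0\le\nu'\le1/\kappa$ and $0\le\kappa'\le\Lambda/\nu$. The point $v_0=-\Sigma^{1/2}\beta$ minimizes $\Omega$, so $\|V(0)\|\le\|v_0\|\le C$. The map is therefore continuous from $[\mu,C/\mu]^2$ into itself, and Brouwer's theorem gives a fixed point. We bound it independently of $\mu$. A subsequential limit as $\mu\to0$ is then the required solution.

\emph{(a) $b\ge c\min(1,1/\kappa)$.} By (B3), one of the half-lines $\{\rho'\ge c\}$ and $\{\rho'\le-c\}$ has $F$-mass at least $c$, say the first. By continuity of $F$, at least $cn$ errors lie in it at distance at least $c$ from its endpoint. For these, $U_i\in\partial\rho(\varepsilon_i+g_i-\kappa U_i)$ gives $U_i\ge c\min(1,1/\kappa)$ when $g_i\ge0$.

\emph{(b) $\kappa\le C(1+a)$.} Let $\gamma=\Sigma^{-1/2}(V-v_0)$ and $N=\E\|\gamma\|_1/n$. Since $h=s+\nu V$ and $\ip s{V-v_0}\ge\Omega(V)$,
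\[
\kappa'b^2=\E\ip h{V-v_0}\ge N/\Lambda-C\nu .
\]
Also $\kappa'b^2=\E\ip{\Sigma^{1/2}h}\gamma$. Splitting the coordinates of $\Sigma^{1/2}h$ at level $bT$ gives $\kappa'b\le TN+C(1+a)/T$ for all $T>0$. Hence
\[
(\kappa'b)^2\le C(1+a)N\le C(1+a)(\kappa'b^2+\nu).
\]
If $\kappa\ge2$, then (a) gives $\nu\le\Lambda/\kappa'\le C\kappa'b^2$, and (b) follows.

\emph{(c) $a\le C$.} At the fixed point,
\[
\E\ip sV+\E\ip zU=\kappa'b^2-\nu(a^2-\mu^2)+\nu'a^2-\kappa b^2\le\nu\mu^2\le C .
\]
Since $\ip sV\ge\Omega(V)-\Omega(0)\ge-C$, we get $\E\ip zU\le C$.

Suppose $a\ge T\ge1$. By (b), $|z_i-g_i|\le Ca$, so $\E z_iU_i\ge-Ca$ for all $i$. If $|\varepsilon_i|\le T$, then $z_iU_i\ge|z_i|/\Lambda$ whenever $|z_i|>T+\Lambda$. Hence $z_iU_i\ge-\Lambda(T+\Lambda)$ always, and $z_iU_i\ge a/\Lambda$ with probability at least $c$. The constants here do not depend on $T$. Choose $T$ and $c_0$ so that only a small fraction of the errors exceed $T$ in absolute value. Then $\E\ip zU\ge ca-C$, which proves (c). It follows that $\kappa\le C$ and $b\ge c$.

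\emph{(d) Remaining bounds.} By (B2), $\|\Sigma^{1/2}s\|_\infty\le\Lambda$. Each coordinate of $\nu\Sigma^{1/2}V=\Sigma^{1/2}h-\Sigma^{1/2}s$ is thus a Gaussian variable of variance at least $c$ plus a bounded variable. So it has variance at least $c$, and $\nu^2\E\|V-\E V\|^2\ge c$. This gives $\nu a\ge c$. By the Poincar\'e inequality and \eqref{eq:stein}, it also gives $\kappa'\nu\ge c$.

For small $\mu$ we get $\nu'a\ge c$. Write $U_i(y)=\psi(\varepsilon_i+y)$, where $\psi$ is nondecreasing and $|\psi|\le\Lambda$. With $\varphi$ the standard normal density,
\[
\nu'a=\int\psi'(x)\,\frac1n\sum_i\varphi\Big(\frac{x-\varepsilon_i}a\Big)dx\le2\Lambda\sup_x\frac1n\sum_i\varphi\Big(\frac{x-\varepsilon_i}a\Big).
\]
As $F$ is uniformly continuous, the right side is arbitrarily small when $a$ and $c_0$ are small. Hence $a\ge c$. Finally $c\le\nu'\le b/a\le C$, and so $\kappa'\ge c$.\qed

\subsubsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:risk}}

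Apply Lemma~\ref{lem:couple} with $\epsilon=t^8$. It makes $(V_k(h_k),U_k(g_k))$ a $Ct^4$-solution of problem $k$ for every $k$. Lemma~\ref{lem:stable}(iii) with $\sigma=Ct^4$ gives the existence of a minimizer and the bound on the first two terms. The last two terms are then bounded by Lemma~\ref{lem:couple} and $\|A\|_{\rm op}\le C$.

For the corollary, apply the theorem to each pair of estimators with $t=n^{-1/100}$. Use the concentration of $\ip{V_k}{V_l}$ and $\ip{V_k}{\Sigma^{-1}V_l}$, and a union bound over the pairs.\qed

\subsubsection{Proof of Theorem~\ref{thm:univ}}

Let $H_{k,A}(v)=\Omega_k(v)+n^{-1}\sum_i\ell_{ki}(-A_{i\cdot}v)$. The losses are $\Lambda$-Lipschitz, so this is the function $\overline\cL$ of problem $k$. Let $G$ be an independent Gaussian design. Lemmas~\ref{lem:couple} and~\ref{lem:stable} apply to $G$ with any small fixed $\sigma$.

\emph{Step 1: a near-minimizer.} Each coordinate of $V_k(h_k)$ is a Lipschitz function of $h_k$, with mean at most $n^{1/9}$ in absolute value. So, with probability tending to one, $V_k(h_k)$ is flat and has norm at most $2\Lambda$. By Lemmas~\ref{lem:stable}(i) and~\ref{lem:lindeberg}, there is $v_k^\circ$ with $\|v_k^\circ\|\le2\Lambda$ and $H_{k,A}(v_k^\circ)\le\mm_k+o_P(1)$.

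\emph{Step 2: spikes are costly.} For $\|v\|\le B$, let $J$ be the set of coordinates with $|v_j|>n^{1/8}$, so that $|J|\le B^2n^{3/4}$. Let $v^\sharp$ be the restriction of $v$ to $J$, and let $v^\flat=v-v^\sharp$. We claim that for small fixed $\epsilon>0$, with probability tending to one,
\begin{equation}\label{eq:spike}
H_A(v)\ge\mm+c\epsilon^2\qquad\text{whenever }\|v\|\le B\text{ and }\|v^\sharp\|\ge\epsilon .
\end{equation}

Take $\sigma$ much smaller than $\epsilon^2$. The possible $v^\sharp$ are covered within distance $\sigma$ by $e^{o(n)}$ pairs $(J,x)$, with $x$ supported on $J$ and $\epsilon\le\|x\|\le B$. It suffices to treat one pair with an exponentially small failure probability. Put $y=-Ax$, which is independent of the columns outside $J$. Let $\Psi(v^\flat)$ be the infimum of $\Omega(v^\flat+x')$ over $x'$ supported on $J$ with $\|x'\|\le B$. For $v$ belonging to this pair,
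\[
H_A(v)\ge\Psi(v^\flat)+\frac1n\sum_i\ell_i(y_i-A_{i\cdot}v^\flat)-C\sigma .
\]
Conditionally on $y$, Lemma~\ref{lem:lindeberg} replaces $A$ by $G$ in the infimum of the right side over flat vectors vanishing on $J$. Then Lemma~\ref{lem:gordon} applies, with $(g,h)$ independent of $y$. We have $\Psi(v^\flat)\ge\Omega(v_*)+\ip{s_*}{v^\flat-v_*}-B\|(s_*)_J\|$. By Lemma~\ref{lem:growth}(i), the auxiliary problem is at least
\[
\mm+\ip y{u_*}-B\|(s_*)_J\|+c\inf_r\|U(g+rz_*+y)-u_*\|^2-C\sigma .
\]

The $y_i$ are independent and centered, with variance $\|x\|^2$ and sub-Gaussian norm at most $C\|x\|$. Also $\E\|(s_*)_J\|^2\le Cn^{2/9}|J|/n\to0$. So, except with exponentially small probability, $\|y\|\le C$, $|\ip y{u_*}|\le\sigma$ and $\|(s_*)_J\|\le\sigma$.

By the Paley--Zygmund inequality, each of the events $y_i\ge c\epsilon$ and $y_i\le-c\epsilon$ has probability at least $c$. Fix the sign of $r$. For regular $i$, let $J_i$ be the interval from the proof of Lemma~\ref{lem:regular}, and let $\varsigma_i$ be the sign of $rz_i$ on it. When $g_i\in J_i$ and $\varsigma_iy_i\ge c\epsilon$, monotonicity gives
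\[
|U_i(g_i+rz_i+y_i)-U_i(g_i)|\ge|U_i(g_i+\varsigma_ic\epsilon)-U_i(g_i)|.
\]
The right side does not depend on $|r|$. By \eqref{eq:shift} and Hoeffding's inequality, the infimum over $r$ is at least $c\epsilon^2$, except with exponentially small probability. This proves \eqref{eq:spike}.

\emph{Step 3: conclusion.} Consider all tuples $(\tilde v_k)$ with $\|\tilde v_k\|\le B$ and $H_{k,A}(\tilde v_k)\le H_{k,A}(v_k^\circ)$. By Steps 1 and 2, $\|\tilde v_k^\sharp\|=o_P(1)$ uniformly over them.

Fix $d>0$, and let $S$ be the set of flat tuples on which $\phi_n$ differs from $\E\phi_n(V_1,\dots,V_K)$ by at least $d$. Choose $\sigma$ with $\sigma^{1/4}$ much smaller than $d$, and $\epsilon$ much smaller than $\sigma$. Put
\[
\Psi(v_1,\dots,v_K)=\sum_k\inf\{\Omega_k(v_k+x):\|x\|\le\epsilon,\ \|v_k+x\|\le B\},
\]
and remove from $S$ the tuples where $\Psi$ is infinite. Under $G$, each $H_{k,G}$ is at least $\mm_k-o_P(1)$ on the ball of radius $B$. So Lemma~\ref{lem:stable}(ii) and the concentration of $\phi_n(V_1,\dots,V_K)$ give $W(G)\ge\sum_k\mm_k+\sigma/2$ with probability tending to one. By Lemma~\ref{lem:lindeberg}, $W(A)\ge\sum_k\mm_k+\sigma/4$.

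If $(\tilde v_k^\flat)$ belonged to $S$, we would have $W(A)\le\sum_k\mm_k+C\epsilon+o_P(1)$, a contradiction. So the conclusion of the theorem holds uniformly over the tuples $(\tilde v_k)$. With $\phi_n=\|v_k\|$ it shows that the convex set $\{H_{k,A}\le H_{k,A}(v_k^\circ)\}$ misses the sphere of radius $B$. This set is therefore compact and inside the ball. Hence minimizers exist, and all of them are among the $\tilde v_k$.\qed

\subsubsection{Proof of Theorem~\ref{thm:weights}}

Let $t=n^{-1/100}$. Each statement below fails with probability at most $C\exp(-cn^{1/5})$ and involves at most three estimators, so a union bound covers all $K$. Proposition~\ref{prop:exist} applies to $\varepsilon$ and, for large $n$, to $\varepsilon+\sigma\xi$ for every $\xi$. We mark the quantities of the perturbed problem by $\circ$.

Conditionally on $\xi$, Theorem~\ref{thm:main} and concentration give
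\[
\ip\xi{\widehat u^\circ}=\frac1n\sum_i\xi_i\phi_{a^\circ,\kappa^\circ}(\varepsilon_i+\sigma\xi_i)+O(t),\qquad
\ip\xi{A\widehat v^\circ}=\kappa^\circ\ip\xi{\widehat u^\circ}+O(t).
\]
Here $\phi_{a,\kappa}(x)=\E\psi_\kappa(x+aZ)$, where $Z\sim N(0,1)$ and $\psi_\kappa$ is the derivative of the Moreau envelope of $\rho$ with parameter $\kappa$. On the range (A3), this function and its second derivative are bounded, and it is Lipschitz in $(a,\kappa)$ uniformly in $x$. Hoeffding's inequality and a net give $\sup_{a,\kappa}|n^{-1}\sum_i\xi_i\phi_{a,\kappa}(\varepsilon_i)|\le Ct$. By \eqref{eq:se}, $n^{-1}\sum_i\phi'_{a^\circ,\kappa^\circ}(\varepsilon_i+\sigma\xi_i)=\nu^\circ$. Since $\xi_i^2=1$, Taylor's formula yields
\[
\ip\xi{\widehat u^\circ}=\sigma\nu^\circ+O(t+\sigma^2).
\]
The original fit is independent of $\xi$, so $\ip\xi{\widehat u}$ and $\ip\xi{A\widehat v}$ are $O(t)$. Hence $\widehat\nu-\nu^\circ$ and $\widehat\kappa-\kappa^\circ$ are $O(t/\sigma+\sigma)$.

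Next we compare $(\kappa^\circ,\nu^\circ)$ with $(\kappa,\nu)$. By Theorem~\ref{thm:main}, up to errors $O(t)$,
\[
\|\widehat v\|=a,\quad\|\widehat u\|=b,\quad\ip{\widehat u}{A\widehat v}=\kappa b^2-\nu a^2,\quad\|A\widehat v\|^2=a^2-2\kappa\nu a^2+\kappa^2b^2 .
\]
It follows that, up to the same order,
\[
\nu^2a^4=b^2(a^2-\|A\widehat v\|^2)+\ip{\widehat u}{A\widehat v}^2,\qquad\kappa b^2=\ip{\widehat u}{A\widehat v}+\nu a^2 .
\]
The same relations hold for the perturbed fit. That fit is a $\sigma$-solution of the original problem, so by Theorem~\ref{thm:main} it is within $C\sigma^{1/4}$ of $(\widehat v,\widehat u)$. Therefore $\nu^\circ-\nu$ and $\kappa^\circ-\kappa$ are $O(\sigma^{1/4})$. Both $t/\sigma$ and $\sigma^{1/4}$ equal $n^{-1/500}$.

Up to errors $O(n^{-1/500})$, we now have $\widehat y_k=X\beta-g_k$ and $\widehat u_1/\widehat\nu_1=U_1(g_1)/\nu_1$. Gaussian regression gives $\E\ip{g_k}{U_1(g_1)}=\nu_1P_{k1}$. For weights summing to one, $\widehat C(w)$ is the quadratic form with entries
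\[
\ip{\widehat y_1-\widehat y_k}{\widehat y_1-\widehat y_l}+\ip{2\widehat y_1-\widehat y_k-\widehat y_l}{\widehat u_1}/\widehat\nu_1=P_{kl}-P_{11}+O(n^{-1/500}).
\]
Corollary~\ref{cor:risk} gives the first claim, and the oracle inequality follows. Finally, $A^\top\widehat u_k=h_k-\nu_kV_k+O(t)$ and $\E\ip{h_k}{V_l}=\kappa_lQ_{kl}$. Hence
\[
\ip{A^\top\widehat u_k}{A^\top\widehat u_l}=(p/n-\kappa_k\nu_k-\kappa_l\nu_l)Q_{kl}+\nu_k\nu_lP_{kl}+O(t),
\]
which proves \eqref{eq:Phat}.\qed

\subsubsection{Proof of Theorem~\ref{thm:compare}}

Let $L=\log(1/\omega)$, and consider first one estimator with the loss $\sum_kw_k\rho_k$. All estimates are uniform over $w$ in the simplex. With $\psi_\kappa$ as in the previous proof, $\zeta=b/\nu$ and $\theta=\lambda/\nu$, the limiting marginal system is
\begin{align*}
b^2&=\E\psi_\kappa(\varepsilon+aZ)^2,&\delta a^2&=\E\{\soft(B_0+\zeta Z;\theta)-B_0\}^2,\\
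\nu&=\E\psi'_\kappa(\varepsilon+aZ),&\delta\kappa\nu&=\Pr(|B_0+\zeta Z|>\theta).
\end{align*}
By Theorem~\ref{thm:main}, any positive solution gives $\AMSE=\delta a^2$. The measure $\psi'_\kappa(x)\,dx$ puts mass $w_k$ within distance $\kappa$ of $u_{\tau_k}$. Hence $\nu\to\sum_kw_kf(u_{\tau_k})$ and $\zeta^2\to\mathcal V(w)$ as $(a,\kappa)\to0$. We also use $\E\,\soft(Z;\alpha)^2\sim4\varphi(\alpha)/\alpha^3$ as $\alpha\to\infty$.

For the upper bound, impose $\theta=\zeta\sqrt{2L}$. The two equations on the right then define a continuous map of a small square $(0,\epsilon]^2$ of pairs $(a,\kappa)$ into a compact subset of it. The image tends to the origin as $\omega\to0$. Brouwer's theorem gives a solution, for $\lambda=\theta\nu$, with
\[
\AMSE\le o(\omega)+\omega(\zeta^2+\theta^2)=\{2\mathcal V(w)+o(1)\}\omega L .
\]

For the lower bound, take any $\lambda$ with $\AMSE=O(\omega L)$. Then $a\to0$. Cauchy--Schwarz in \eqref{eq:se} gives $\kappa b\le a/\sqrt\delta$. Part (a) of the proof of Proposition~\ref{prop:exist} does not involve $\lambda$, and it now yields $\kappa\to0$. So $\zeta^2\to\mathcal V(w)$. The bound on the contribution of the zero coefficients forces $\theta^2\ge\{2\mathcal V(w)-o(1)\}L$. On the nonzero coefficients, the error is $-\mathrm{sign}(B_0)\min(\theta,\omega^{-1/2})$ plus a term bounded in $L^2$. This forces $\theta=O(\sqrt L)$, and these coefficients contribute $\omega\theta^2(1+o(1))$.

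The two bounds prove the first limit. They also show that a tuned estimator has $\theta^2\sim2\mathcal V(w)L$, and that its zero coefficients contribute $o(\omega L)$.

Apply this to each $\widehat\beta_k$ and insert it in \eqref{eq:amse}. The zero coefficients contribute $o(\omega L)$ by the triangle inequality. The others contribute $\omega(\sum_kw_k\theta_k)^2+o(\omega L)$, with $\theta_k\sim(2\mathcal V_kL)^{1/2}$. This is the second limit.\qed

\end{document}
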